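\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\se}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}

\title{Uniformization and the Whitehead Property\\ of Shelah Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Under Martin's Axiom and $\neg$CH, the Whitehead groups of cardinality
$\aleph_1$ have an algebraic description, due to Shelah
\cite{Sh44,Sh105}: they are the groups now called Shelah groups, and all
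of them are $\aleph_1$-coseparable. The Shelah groups form a strictly
larger class than the strongly $\aleph_1$-free groups.

Eklof, Mekler and Shelah \cite{EMS} studied the hypothesis that all
strongly $\aleph_1$-free groups of cardinality $\aleph_1$ are Whitehead.
They deduced from it that every ladder system satisfies
$\omega$-uniformization, and that {\em some} group of cardinality
$\aleph_1$ which is not strongly $\aleph_1$-free is Whitehead. Po\'or and
Shelah \cite{PS} proved the converse of the first implication: if every
ladder system satisfies $\omega$-uniformization, then every strongly
$\aleph_1$-free group of cardinality $\aleph_1$ is $\aleph_1$-coseparable.
(Their theorem also has a version for each stationary set.)

This leaves two questions about how much of Shelah's classification is
due to uniformization alone. Suppose that every ladder system satisfies
$\omega$-uniformization.
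\begin{itemize}
\item Is every Shelah group of cardinality $\aleph_1$ a Whitehead group?
\item Is every Whitehead group of cardinality $\aleph_1$ a Shelah group?
\end{itemize}
The first is posed as an open problem in \cite[\S 1]{PS}, and is the
case of Problem B3 of \cite{EM02} which is not treated there. We show
that the answer to it is yes, and that the second cannot be decided from
the hypothesis. Our main result is the following theorem of ZFC.

\begin{theorem}\label{first}
These five statements are equivalent.

\noindent
(a) Every ladder system on $\lim(\omega_1)$ satisfies $2$-uniformization.

\noindent
(b) Every ladder system on $\lim(\omega_1)$ satisfies
$\omega$-uniformization.

\noindent
(c) All strongly $\aleph_1$-free groups of cardinality $\aleph_1$ are
Whitehead.

\noindent
(d) All Shelah groups of cardinality $\aleph_1$ are Whitehead.

\noindent
(e) $\Ext(G,N)=0$ for every Shelah group $G$ of cardinality $\aleph_1$ and
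every countable group $N$.
\end{theorem}

The equivalence of (a), (b) and (c) is known from \cite{Sh98,EMS,PS}.
What is new is that they imply (d) and (e). This strengthens both of the
conclusions of \cite{EMS}: under (c), not just one specially built group
outside the strongly $\aleph_1$-free class, but every Shelah group of
cardinality $\aleph_1$, is Whitehead and even $\aleph_1$-coseparable. Our
proof does not use the theorem of \cite{PS}.

The next theorem shows that the class of groups in (e) cannot be
enlarged, and gives the exact combinatorial content of Shelah's
classification. A {\em branch system} is a sequence of $\aleph_1$ distinct
branches through the tree ${}^{<\omega}\omega$.

\begin{theorem}\label{second}
Let U denote the equivalent statements of Theorem~\ref{first}.

(1) U holds if and only if, among groups of cardinality $\aleph_1$, the
$\aleph_1$-coseparable groups coincide with the Shelah groups.

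(2) Among groups of cardinality $\aleph_1$, the Whitehead groups coincide
with the Shelah groups if and only if U holds and no branch system
satisfies $2$-uniformization.

(3) If ZFC is consistent, then so is ZFC + U + ``some Whitehead group of
cardinality $\aleph_1$ is not a Shelah group''.
\end{theorem}

Parts (1) and (2) combine Theorem~\ref{first} with the known connection
between non-Shelah groups and uniformization on a countable set. The
consistency of a Whitehead group which is not a Shelah group is also known
(see \cite[XII.3.11]{EM}); the point of (3) is that U can hold at the
same time.

\section*{Preliminaries}

All groups are abelian, and \cite{EM} is our general reference. A group
$G$ is {\em Whitehead} if $\Ext(G,\Z)=0$, and {\em $\aleph_1$-coseparable}
if $\Ext(G,\Z^{(\omega)})=0$. Both properties pass to subgroups. Since
$\Ext(G,-)$ is right exact, the second is equivalent to the vanishing of
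$\Ext(G,N)$ for all countable $N$.

We regard a torsion-free group $N$ as a subgroup of the vector space
$\Q N=\Q\otimes N$. As $\Q N$ is divisible, {\em $\Ext(G,N)=0$ if and only
if every homomorphism $G\to\Q N/N$ lifts to a homomorphism $G\to \Q N$.}

A group is {\em $\aleph_1$-free} if its countable subgroups are free. By
Pontryagin's criterion, a torsion-free group has this property as soon as
its subgroups of finite rank are free. Whitehead groups are
$\aleph_1$-free. An $\aleph_1$-free group $G$ is {\em strongly
$\aleph_1$-free} if each countable subgroup $B$ lies in a countable
subgroup $B'$ with $G/B'$ $\aleph_1$-free. It is a {\em Shelah group} if
each countable subgroup $B$ lies in a countable subgroup $B'$ such that
\begin{equation}\label{shelah}
C/B \mbox{ is free for every countable subgroup } C \mbox{ with }
C\cap B'=B.
\end{equation}
Such a quotient $C/B$ embeds in $G/B'$, so strongly $\aleph_1$-free groups
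are Shelah groups.

We write $\lim(\omega_1)$ for the set of non-zero countable limit
ordinals. The {\em blocks} of $\omega_1$ are the intervals
$[\delta,\delta+\omega)$ with $\delta\in\lim(\omega_1)\cup\{0\}$. In an
expression $\xi=\delta+k$, the ordinal $\delta$ is always the first point of
the block of $\xi$, and we put $Y_\xi=\{\delta,\ldots,\delta+k\}$.
``Almost all'' means all but finitely many.

A {\em ladder system} on $\lim(\omega_1)$ is a family $\eta$ of strictly
increasing cofinal maps $\eta_\delta\colon\omega\to\delta$, one for each
$\delta\in\lim(\omega_1)$. It {\em satisfies $\lambda$-uniformization} if
for all colorings $c_\delta\colon\omega\to\lambda$ there is
$f\colon\omega_1\to\lambda$ such that, for each $\delta$,
$f(\eta_\delta(n))=c_\delta(n)$ for almost all $n$. If $\eta$ satisfies
$\omega$-uniformization, then we can also uniformize colorings with
$c_\delta(n)\in C_{\eta_\delta(n)}$, where the $C_\alpha$ are arbitrary
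countable sets: it suffices to fix an injection of each $C_\alpha$ into
$\omega$. Some of the ladders may of course be left uncolored.

A branch system $\langle b_\alpha\colon\alpha<\omega_1\rangle$, where the
$b_\alpha\in{}^\omega\omega$ are distinct, {\em satisfies
$\lambda$-uniformization} if for all $c_\alpha\colon\omega\to\lambda$ there
is $f\colon{}^{<\omega}\omega\to\lambda$ such that, for each $\alpha$,
$f(b_\alpha\rest n)=c_\alpha(n)$ for almost all $n$.

We quote two implications from \cite[Theorems 13 and 15]{EMS}; the second
goes back to \cite{Sh98}.

\begin{lemma}\label{known}
Among the statements of Theorem~\ref{first}, (c) implies (a), and (a)
implies (b).
\end{lemma}

\section{The First Question}

As in \cite{PS}, we first translate the algebra into a combinatorial
problem. Ours abstracts the poset of finite rank partial splittings used
in \cite{Sh44}.

Let $D$ be a non-empty countable set, and suppose that for each finite
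$u\se\omega_1$ we are given a set $P_u\se D^u$ of functions from $u$ to $D$.
Suppose that:
\begin{itemize}
\item[(E1)] $P_\emptyset=\{\emptyset\}$, and
$P_u=\{p\rest u\colon p\in P_v\}$ whenever $u\se v$;
\item[(E2)] when each $D^u$ is identified with $D^{|u|}$ by listing $u$ in
increasing order, only countably many different sets $P_u$ occur.
\end{itemize}
Call a partial function $p$ from $\omega_1$ to $D$ {\em valid} if
$p\rest u\in P_u$ for every finite $u\se\dom(p)$. By (E1), the valid
functions with finite domain $u$ are the members of $P_u$, and they have
valid extensions to every larger finite domain.

Let $\gamma<\omega_1$ and let $Y\se[\gamma,\omega_1)$ be finite. A finite
set $u\se\gamma$ {\em supports $Y$ over $\gamma$} if, for every finite $v$
with $u\se v\se\gamma$, a function $p\in D^{v\cup Y}$ is valid whenever
$p\rest v$ and $p\rest(u\cup Y)$ are valid. The same then holds for
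infinite $v$, in particular for $v=\gamma$. Also, if $u'$ is finite and
$u\se u'\se\gamma'\le\gamma$, then $u'$ supports $Y$ over $\gamma'$. We call
the family of sets $P_u$ an {\em extension system} if in addition:
\begin{itemize}
\item[(E3)] for all $\gamma<\delta\in\lim(\omega_1)$ and $k\in\omega$, some
finite set supports $Y_{\delta+k}$ over $\gamma$.
\end{itemize}
A {\em solution} of the system is a valid function with domain $\omega_1$.

\begin{lemma}\label{translate}
Let $G$ be a Shelah group of cardinality $\aleph_1$, let
$N=\Z^{(\omega)}$ and $D=\Q N$, and let $\psi\colon G\to D/N$ be a
homomorphism. There is an extension system each of whose solutions
determines a lifting of $\psi$ to $D$.
\end{lemma}

\proof
We choose by recursion a basis $\{y_\xi\colon\xi<\omega_1\}\se G$ of $\Q G$.
For $X\se\omega_1$, let $G_X$ be the intersection of $G$ with the span of
$\{y_\xi\colon\xi\in X\}$. Enumerate $G$ as
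$\{g_\gamma\colon\gamma<\omega_1\}$. When the $y_\xi$ for $\xi<\gamma$ have
been chosen, $G_\gamma$ is determined, and we fix a countable subgroup
$B_\gamma\supseteq G_\gamma$ such that (\ref{shelah}) holds with
$B=G_\gamma$ and $B'=B_\gamma$. We arrange that
\[ B_\gamma\cup\{g_\gamma\}\se G_{\gamma+\omega}
\quad\mbox{for all }\gamma. \]
This asks for countably many elements to be put into the span during each
block, so by the usual bookkeeping we can attend to one at each step. If
that element is not yet in the span, it becomes the next basis vector;
otherwise we take any element of $G$ outside the span.

For finite $u$ and $p\in D^u$, let $\hat p$ be the $\Q$-linear map with
$\hat p(y_\xi)=p(\xi)$ for $\xi\in u$. Put $p\in P_u$ if
$\hat p(g)+N=\psi(g)$ for all $g\in G_u$. Thus the members of $P_u$
correspond to the liftings of $\psi\rest G_u$, and a solution gives a
lifting of $\psi$.

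If $u\se v$ are finite, then $G_v$ is finitely generated and free, and
$G_u$ is pure in it. So $G_u$ is a summand of $G_v$ with a free complement,
which gives (E1). The set $P_u$ is determined by the rational coordinates
of a basis of $G_u$ and the values of $\psi$ on that basis, which gives
(E2).

For (E3), let $\gamma<\delta\in\lim(\omega_1)$ and $Y=Y_{\delta+k}$. Since
$B_\gamma\se G_\delta$, we have $G_{\gamma\cup Y}\cap B_\gamma=G_\gamma$.
So $G_{\gamma\cup Y}/G_\gamma$ is free, and its rank is finite. Hence there
is a finite $u\se\gamma$ with $G_{\gamma\cup Y}=G_\gamma+G_{u\cup Y}$. If
$u\se v\se\gamma$, intersecting with $G_{v\cup Y}$ gives
$G_{v\cup Y}=G_v+G_{u\cup Y}$. Therefore $u$ supports $Y$ over $\gamma$.
\fin

The next lemma finds the places below $\delta$ at which the block of
$\delta$ imposes a constraint.

\begin{lemma}\label{ladders}
For every extension system there are a ladder system $\eta$ on
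$\lim(\omega_1)$ and finite sets $w_{\delta,n}\se\eta_\delta(n)$ such that,
for each $\delta\in\lim(\omega_1)$:
\begin{itemize}
\item[(L1)] the sets $w_{\delta,n}$ increase with $n$ and have union
$\delta$;
\item[(L2)] for each $k$ and almost all $n$, the set $w_{\delta,n}$
supports $Y_{\delta+k}$ over $\eta_\delta(n)$, and the set
$w_{\delta,n}\cup\{\eta_\delta(n)\}$ supports $Y_{\delta+k}$ over
$\eta_\delta(n+1)$.
\end{itemize}
\end{lemma}

\proof
Fix $\delta$ and a cofinal sequence $\gamma_0<\gamma_1<\cdots$ in $\delta$.
For each $i$ we descend from $\beta_0=\gamma_{i+1}$ as follows. If
$\beta_t>\gamma_i$, use (E3) to choose a finite $u\se\beta_t$ which has
$\gamma_i$ as an element and supports each of
$Y_\delta,\ldots,Y_{\delta+i}$ over $\beta_t$. Let $\beta_{t+1}=\max u$.
Then $\gamma_i\le\beta_{t+1}<\beta_t$, so we reach $\gamma_i$ in finitely
many steps.

Let $\eta_\delta$ list in increasing order the ordinals visited in all
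these descents. If $\gamma_i\le\eta_\delta(n)<\gamma_{i+1}$, the
construction provides a finite set $u_n$, with maximum $\eta_\delta(n)$,
which supports $Y_{\delta+k}$ over $\eta_\delta(n+1)$ for all $k\le i$.
Fix an enumeration of $\delta$ in type $\omega$. Let $w_{\delta,n}$ consist
of those ordinals below $\eta_\delta(n)$ which belong to
$u_0\cup\cdots\cup u_n$ or are among the first $n$ in the enumeration. Then
(L1) is clear. For $n>0$ we have $u_{n-1}\se w_{\delta,n}$ and
$u_n\se w_{\delta,n}\cup\{\eta_\delta(n)\}$, which gives (L2).
\fin

We shall have to uniformize colorings which depend on the point at which
their own uniformization begins. The device used for this, taking least
starting points for a coloring which records its own past, comes from the
proof of \cite[Lemma 6]{EMS}.

\begin{lemma}\label{threshold}
Suppose that $\eta$ satisfies $\omega$-uniformization. Let
$S\se\lim(\omega_1)$, let $a\colon S\to\omega$, and let $C_\alpha$
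$(\alpha<\omega_1)$ be countable sets. Suppose that
$c_{\delta,m}(n)\in C_{\eta_\delta(n)}$ is given for all $\delta\in S$ and
$a(\delta)\le m\le n$. Then there are numbers $m(\delta)\ge a(\delta)$ such
that
\[ c_{\delta,m(\delta)}(n)=c_{\varepsilon,m(\varepsilon)}(n') \]
whenever $\delta,\varepsilon\in S$, $n\ge m(\delta)$,
$n'\ge m(\varepsilon)$ and $\eta_\delta(n)=\eta_\varepsilon(n')$.
\end{lemma}

\proof
Let
\[ d_\delta(n)=\big\langle n,\ a(\delta),\ \eta_\delta\rest(n+1),\
\langle c_{\delta,m}(i)\colon a(\delta)\le m\le i\le n\rangle\big\rangle . \]
For a given value $\alpha$ of $\eta_\delta(n)$ there are only countably
many possibilities for $d_\delta(n)$. So some $f$ uniformizes $d$. Let
$m(\delta)$ be the least $m\ge a(\delta)$ such that
$f(\eta_\delta(i))=d_\delta(i)$ for all $i\ge m$.

If $\delta,\varepsilon,n,n'$ are as in the statement, then
$d_\delta(n)=d_\varepsilon(n')$. Hence $n=n'$ and
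$a(\delta)=a(\varepsilon)$, and for all $i\le n$ we have
$\eta_\delta(i)=\eta_\varepsilon(i)$ and $d_\delta(i)=d_\varepsilon(i)$.
Since $m(\delta)\le n$, the number $m(\delta)$ is the least
$m\ge a(\delta)$ such that $f(\eta_\delta(i))=d_\delta(i)$ for
$m\le i\le n$, and likewise for $\varepsilon$. So
$m(\delta)=m(\varepsilon)$. The required equality can now be read off from
the last coordinate of $d_\delta(n)=d_\varepsilon(n)$.
\fin

We come to the main step. The difficulty is that a point on one ladder may
have a ladder of its own. What $\xi$ needs from the ordinals below it
depends on the value at $\xi$; this value depends both on values below
$\xi$ and on what larger ordinals need from $\xi$. We break the circle by
using two recursions. The first, of length $\omega$, assigns to each
ordinal only a {\em rule} for computing its value from finitely many
earlier values. There are few enough rules for them to be handled as
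colors. The second, of length $\omega_1$, evaluates the rules.

\begin{theorem}\label{solve}
Given an extension system, let $\eta$ and the sets $w_{\delta,n}$ be as in
Lemma~\ref{ladders}. If $\eta$ satisfies $\omega$-uniformization, then the
system has a solution.
\end{theorem}

\proof
Consider the structure on $D$ whose relations are a well-ordering of $D$
and the sets $P_u$. By (E2), its language can be taken to be countable.
``Definable'' will mean first-order definable without parameters in this
structure, with $D^u$ identified with $D^{|u|}$.

A {\em request to $\alpha$} consists of a finite set $w\se\alpha+1$, its
{\em domain}, and a definable set $R\se D^w$; we denote it simply by $R$. A
function {\em meets} the request if its restriction to $w$ belongs to $R$.
For each $\alpha$, the set $C_\alpha$ of all requests to $\alpha$ is
countable.

\medskip\noindent
{\em Step 1: ranks.} Let $\rho_0$ uniformize the coloring $c_\delta(n)=n$,
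and define the {\em rank} of $\delta+k$ to be
\[ \rho(\delta+k)=k+\max\{\rho_0(\delta+i)\colon i\le k\}. \]
Then $\rho$ is strictly increasing on each block, and
$\rho(\delta+k)\ge k$. Next uniformize the coloring which gives
$\eta_\delta(n)$ the color
$\langle\rho(\delta),\ldots,\rho(\delta+n)\rangle$. From the two
uniformizations we obtain numbers $n_\delta$ such that:
\begin{itemize}
\item[(R1)] $\rho(\eta_\delta(n))\ge n$ for all $n\ge n_\delta$;
\item[(R2)] if $\eta_\delta(n)=\eta_\varepsilon(n')$ with $n\ge n_\delta$
and $n'\ge n_\varepsilon$, then $n=n'$ and
$\rho(\delta+i)=\rho(\varepsilon+i)$ for all $i\le n$.
\end{itemize}

\noindent
{\em Step 2: the requirements on the rules.} For each $\xi<\omega_1$ we
shall choose a finite set $v_\xi\se\xi$ and a definable function
$F_\xi\colon D^{v_\xi}\to D$. If $\xi<\omega$, then $v_\xi=\xi$. If
$\xi=\delta+k\ge\omega$, we shall also choose a number $m_\xi$, and we
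require:
\begin{itemize}
\item[(i)] $m_\xi\ge n_\delta$; $m_\xi>\rho(\xi)$; $m_\xi\ge m_{\delta+i}$
for $i<k$; the conclusions of (L2) hold for $k$ and all $n\ge m_\xi$; and
$v_\xi=w_{\delta,m_\xi}\cup[\delta,\xi)$.
\end{itemize}
Given (i), let $p$ be a function into $D$ with
$w_{\delta,m_\xi}\se\dom(p)\se\delta$. Applying $F_\delta,\ldots,F_\xi$ in
turn, we get a unique $t\in D^{Y_\xi}$ such that
\[ t(\zeta)=F_\zeta((p\cup t)\rest v_\zeta)
\quad\mbox{for all }\zeta\in Y_\xi. \]
Denote it by $T_\xi(p)$. It is a definable function of
$p\rest w_{\delta,m_\xi}$, and it extends $T_{\delta+i}(p)$ for $i<k$. For
each $n\ge m_\xi$ we say that $\xi$ {\em sends} to $\eta_\delta(n)$ the
request
\[ R_{\xi,n}=\{p\in D^{w_{\delta,n}\cup\{\eta_\delta(n)\}}\colon
p\cup T_\xi(p)\mbox{ is valid}\}. \]
Finite ordinals send nothing. The remaining requirements are these.
\begin{itemize}
\item[(ii)] If two ordinals of the same rank both send a request to
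$\alpha$, then they send the same request.
\item[(iii)] Every request sent to $\alpha$ has domain contained in
$v_\alpha\cup\{\alpha\}$. If $p\in D^{v_\alpha}$ is valid, then
$p\cup\{\langle\alpha,F_\alpha(p)\rangle\}$ is valid, and it meets each
request sent to $\alpha$ which is met by some valid extension of $p$ to
$v_\alpha\cup\{\alpha\}$.
\end{itemize}

\noindent
{\em Step 3: choosing the rules.} We use recursion on rank. By (i) and
(R1), if $n\ge m_\xi$ then $\rho(\eta_\delta(n))\ge n>\rho(\xi)$. So
requests always go to ordinals of larger rank. Suppose that all ordinals of
rank less than $j$ have been treated, and let $\rho(\alpha)=j$. All the
requests which $\alpha$ will ever receive have then been sent.

We claim that {\em these requests are finite in number, have the same
domain, and are linearly ordered by inclusion.} We may assume that there is
at least one. If $\delta+k$ sends a request to $\alpha$, then
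$k\le\rho(\delta+k)<j$. So we can choose a sender $\delta+k$ with $k$ as
large as possible; say $\alpha=\eta_\delta(n)$, where
$n\ge m_{\delta+k}>k$. By (i), each $\delta+i$ with $i\le k$ also sends a
request to $\alpha$. These requests have the same domain, and since
restrictions of valid functions are valid,
\begin{equation}\label{chain}
R_{\delta,n}\supseteq R_{\delta+1,n}\supseteq\cdots\supseteq
R_{\delta+k,n}.
\end{equation}
Let $\varepsilon+i$ be any other sender. Then $i\le k<n$, so
$\rho(\varepsilon+i)=\rho(\delta+i)$ by (R2). By (ii), $\varepsilon+i$ sends
$R_{\delta+i,n}$. Thus (\ref{chain}) lists all the requests sent to
$\alpha$, and the claim is proved.

Let $v\se\alpha$ be any finite set such that $v\cup\{\alpha\}$ contains the
domain of these requests. Define $F^v_\alpha\colon D^v\to D$ as follows. If
$p$ is valid, then by (E1) it has a valid extension to $v\cup\{\alpha\}$.
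By the claim, a single valid extension meets all the requests sent to
$\alpha$ which can be met by valid extensions of $p$. Let $F^v_\alpha(p)$
be the least value at $\alpha$ of such an extension. If $p$ is not valid,
let $F^v_\alpha(p)$ be the least element of $D$. This function is
definable, because only finitely many requests are involved. If we take
$v_\alpha=v$ and $F_\alpha=F_\alpha^v$, then (iii) holds. For finite
$\alpha$ of rank $j$, do this with $v=\alpha$.

Now let $S$ be the set of $\delta\in\lim(\omega_1)$ whose block contains an
ordinal of rank $j$. For $\delta\in S$ this ordinal $\xi=\delta+k$ is
unique, and its predecessors in the block have already been treated. Using
(L1) and (L2), choose $a(\delta)$ so large that each $m\ge a(\delta)$
satisfies the conditions placed on $m_\xi$ in (i), and that
$w_{\delta,m}\cup Y_\xi$ contains the domain of the requests sent to $\xi$.
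For each such $m$, consider the tentative choice
\[ m_\xi=m,\qquad v_\xi=w_{\delta,m}\cup[\delta,\xi),\qquad
F_\xi=F^{v_\xi}_\xi . \]
For $n\ge m$, let $c_{\delta,m}(n)\in C_{\eta_\delta(n)}$ be the request
$R_{\xi,n}$ resulting from this choice. It does not depend on the choices
at other ordinals of rank $j$. Apply Lemma~\ref{threshold}, and adopt for
$\xi$ the choice with $m=m(\delta)$. Then (i) and (iii) hold by
construction, and the conclusion of the lemma is (ii) for senders of rank
$j$. This completes the recursion.

\medskip\noindent
{\em Step 4: evaluating the rules.} Since $v_\xi\se\xi$, we can define
$x\colon\omega_1\to D$ by the recursion
\[ x(\xi)=F_\xi(x\rest v_\xi). \]
We show by induction on $\gamma\le\omega_1$ that $x\rest\gamma$ is valid.
Only the successor step needs proof, so assume that $x\rest\xi$ is valid.
By (iii), $x\rest(v_\xi\cup\{\xi\})$ is valid. If $\xi<\omega$, this is what
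we want. Otherwise let $\xi=\delta+k$ and $Y=Y_\xi$. By the definition of
$x$,
\begin{equation}\label{compute}
T_\xi(p)=x\rest Y\quad\mbox{whenever }
p\rest w_{\delta,m_\xi}=x\rest w_{\delta,m_\xi}.
\end{equation}
It suffices to prove that $x\rest(\eta_\delta(n)\cup Y)$ is valid for all
$n\ge m_\xi$, because each finite subset of $\xi+1$ is contained in one of
these domains. We use induction on $n$.

For $n=m_\xi$, the function $x$ is valid on
$w_{\delta,n}\cup Y=v_\xi\cup\{\xi\}$ and on $\eta_\delta(n)$. As
$w_{\delta,n}$ supports $Y$ over $\eta_\delta(n)$, it is valid on
$\eta_\delta(n)\cup Y$.

Suppose that the assertion holds for $n$, and write
$\alpha=\eta_\delta(n)$ and $w=w_{\delta,n}$. Since $\xi$ sends $R_{\xi,n}$
to $\alpha$, we have $w_{\delta,m_\xi}\se w\se v_\alpha\se\alpha$. The
finite function $x\rest(v_\alpha\cup Y)$ is valid by the inductive
hypothesis, so it has a valid extension $q$ to
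$v_\alpha\cup\{\alpha\}\cup Y$. Let $p=q\rest(w\cup\{\alpha\})$. By
(\ref{compute}), $p\cup T_\xi(p)\se q$, so $p\in R_{\xi,n}$. Thus some valid
extension of $x\rest v_\alpha$ to $v_\alpha\cup\{\alpha\}$ meets
$R_{\xi,n}$. By (iii), $x$ itself meets $R_{\xi,n}$. In view of
(\ref{compute}), this says that $x\rest(w\cup\{\alpha\}\cup Y)$ is valid.
But $w\cup\{\alpha\}$ supports $Y$ over $\eta_\delta(n+1)$, and
$x\rest\eta_\delta(n+1)$ is valid, being a restriction of $x\rest\xi$. Hence
$x\rest(\eta_\delta(n+1)\cup Y)$ is valid, as required.
\fin

The proof of Theorem~\ref{first} is now quickly completed. Assume (b), and
let $G$ be a Shelah group of cardinality $\aleph_1$. By
Lemmas~\ref{translate} and~\ref{ladders} and Theorem~\ref{solve}, every
homomorphism $G\to\Q N/N$ lifts to $\Q N$, where $N=\Z^{(\omega)}$. So $G$
is $\aleph_1$-coseparable, and (e) follows. Clearly (e) implies (d) and (d)
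implies (c). The remaining implications are Lemma~\ref{known}. \fin

The supports found in Lemma~\ref{translate} depend only on $G$ and its
basis, and not on $\psi$. If they are used in Lemma~\ref{ladders}, one
ladder system serves for all $\psi$. So we have also proved the following.

\begin{corollary}
For each Shelah group $G$ of cardinality $\aleph_1$ there is a single
ladder system $\eta$ on $\lim(\omega_1)$, obtained from $G$ by
Lemmas~\ref{translate} and~\ref{ladders}, such that $G$ is
$\aleph_1$-coseparable provided that $\eta$ satisfies
$\omega$-uniformization.
\end{corollary}

\section{The Second Question}

We begin with the connection between non-Shelah groups and branch systems.
The next lemma and its corollary are known in substance. For Whitehead
groups see \cite[XII.3.11 and XII.3.19]{EM}; for the failure of
$\omega$-uniformization on branch systems see the introduction of
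\cite{LS}. We include proofs of the exact forms that we need.

\begin{lemma}\label{nonshelah}
Let $\langle N,\lambda\rangle$ be $\langle\Z,2\rangle$ or
$\langle\Z^{(\omega)},\omega\rangle$. If $\Ext(G,N)=0$ for some group $G$
which is not a Shelah group, then some branch system satisfies
$\lambda$-uniformization.
\end{lemma}

\proof
The group $G$ is Whitehead, hence $\aleph_1$-free, so it has a countable
subgroup $B$ for which no countable $B'\supseteq B$ satisfies
(\ref{shelah}). Choose countable subgroups $C_\alpha$ $(\alpha<\omega_1)$ by
recursion so that $C_\alpha/B$ is not free and $C_\alpha$ meets the pure
closure of $B+\sum_{\beta<\alpha}C_\beta$ exactly in $B$. The groups
$C_\alpha/B$ are torsion-free and their sum is direct. By Pontryagin's
criterion we can shrink them to have finite rank. After passing to a
subsequence, they all have the same rank $r$.

Let $y_\alpha$ be an $r$-tuple from $C_\alpha$ which is independent modulo
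$B$. Put
\[ L_\alpha=\{a\in\Q^r\colon a\cdot y_\alpha+z\in C_\alpha
\mbox{ for some }z\in\Q B\}, \]
and define $\theta_\alpha\colon L_\alpha\to\Q B/B$ by
$\theta_\alpha(a)=z+B$ for such a $z$. This is well defined because
$C_\alpha\cap\Q B=B$. Then $L_\alpha\cong C_\alpha/B$, so $L_\alpha/\Z^r$ is
an infinite torsion group.

Let $D=\Q N$, and write $D^r$ as an increasing union of non-empty finite
sets $E_n$. Write $L_\alpha$ as an increasing union of finitely generated
groups $L_{\alpha,n}$, with $L_{\alpha,0}=\Z^r$ and
$[L_{\alpha,n}:L_{\alpha,n-1}]>2^n|E_n|^2$ for $n>0$. Let
\[ b_\alpha(n)=\langle L_{\alpha,n+1},\
\theta_\alpha\rest L_{\alpha,n+1}\rangle . \]
These values lie in a fixed countable set, which we identify with $\omega$.
If $b_\alpha=b_\beta$ with $\alpha\neq\beta$, then
$a\mapsto a\cdot(y_\alpha-y_\beta)$ would embed the non-free group
$L_\alpha$ in $G$. So the $b_\alpha$ form a branch system.

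For $e\in D^r$, let $\bar e(a)=a\cdot e+N$. For each node $t=b_\alpha\rest n$
and each $s\in{}^n\lambda$ we choose a homomorphism
$\sigma_{t,s}\colon L_{\alpha,n}\to D/N$, by recursion on $n$, starting from
the zero map. For $n>0$ we require that $\sigma_{t,s}$ extend
$\sigma_{t\rest(n-1),s\rest(n-1)}$, and that
\begin{equation}\label{separate}
\sigma_{t,s}-\bar e\neq\sigma_{t,s'}-\bar e'\mbox{ on }L_{\alpha,n}
\quad\mbox{whenever } s\neq s' \mbox{ and } e,e'\in E_n .
\end{equation}
Since $D/N$ is divisible, the number of available extensions is
$|\Hom(L_{\alpha,n}/L_{\alpha,n-1},D/N)|$. This exceeds $2^n|E_n|^2$ if
$N=\Z$, and is infinite if $N=\Z^{(\omega)}$. If we list ${}^n\lambda$ in
type at most $\omega$, each earlier choice excludes at most $|E_n|^2$
extensions, so the choices can be made.

Given colorings $c_\alpha\colon\omega\to\lambda$, let
$s_{\alpha,n}=\langle c_\alpha(1),\ldots,c_\alpha(n)\rangle$ and
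$\sigma_\alpha=\bigcup_n\sigma_{b_\alpha\rest n,s_{\alpha,n}}$. Let
$A=\sum_\alpha C_\alpha$. The $\sigma_\alpha$ define a homomorphism
$A\to A/B\cong\bigoplus_\alpha L_\alpha\to D/N$. It lifts to some
$\varphi\colon A\to D$, which we extend linearly to $\Q A$. As
$\varphi[B]\se N$, there is an induced map
$\varphi'\colon\Q B/B\to D/N$. With $e_\alpha=\varphi(y_\alpha)\in D^r$ we
have
\[ \varphi'\circ\theta_\alpha=\sigma_\alpha-\bar e_\alpha . \]
The restriction of the left side to $L_{\alpha,n}$ depends only on the node
$t=b_\alpha\rest n$. By (\ref{separate}), there is at most one $s$ for which
this restriction has the form $\sigma_{t,s}-\bar e$ with $e\in E_n$. Let
$f(t)$ be the last term of $s$ if $s$ exists and $n>0$, and $0$ otherwise.
Then $f(b_\alpha\rest n)=c_\alpha(n)$ whenever $n>0$ and $e_\alpha\in E_n$.
\fin

\begin{corollary}\label{branches}
(1) Every $\aleph_1$-coseparable group is a Shelah group.

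(2) Some Whitehead group of cardinality $\aleph_1$ fails to be a Shelah
group if and only if some branch system satisfies $2$-uniformization.
\end{corollary}

\proof
(1) If $f$ uniformized the coloring $c_\alpha(n)=b_\alpha(n)$ of a branch
system, then each $b_\alpha$ would be determined by $f$ and one finite
initial segment, leaving only countably many branches. So no branch system
satisfies $\omega$-uniformization, and Lemma~\ref{nonshelah} applies.

(2) One direction is Lemma~\ref{nonshelah}. For the other, let
$\langle b_\alpha\colon\alpha<\omega_1\rangle$ satisfy $2$-uniformization.
Let $F$ be free on symbols $x_t$ $(t\in{}^{<\omega}\omega)$ and
$z_{\alpha,n}$ $(\alpha<\omega_1$, $n\in\omega)$. Let $K$ be generated by
the elements
\[ r_{\alpha,n}=2z_{\alpha,n+1}-z_{\alpha,n}-x_{b_\alpha\rest n}, \]
and let $G=F/K$. If $B$ is generated by the images of the $x_t$, then $G/B$
is a direct sum of $\aleph_1$ copies of $\Z[1/2]$. For any countable
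$B'\supseteq B$, one of these copies, $C/B$, meets $B'/B$ trivially. So $G$
has cardinality $\aleph_1$ and is not a Shelah group.

To see that $G$ is Whitehead, we extend a given $h\in\Hom(K,\Z)$ to $F$.
Define $g_0\in\Hom(F,\Z)$ to be zero on the $x_t$ and the $z_{\alpha,0}$,
and choose the values $g_0(z_{\alpha,n+1})$ successively so that
\[ c_\alpha(n)=g_0(r_{\alpha,n})-h(r_{\alpha,n})\in\{0,1\}. \]
Choose $f$ and $m_\alpha$ with $f(b_\alpha\rest n)=c_\alpha(n)$ for
$n\ge m_\alpha$. Put $g_1(x_t)=f(t)$, and $g_1(z_{\alpha,n})=0$ for
$n\ge m_\alpha$. Then $g_1(r_{\alpha,n})=-c_\alpha(n)$ for $n\ge m_\alpha$.
Define $g_1(z_{\alpha,n})$ for $n<m_\alpha$ by downward recursion so that
the same equation holds. Then $g_0+g_1$ extends $h$.
\fin

It remains to force U together with $2$-uniformization of a branch system.
For the latter we adapt Shelah's counting argument (see
\cite[Chapter II, \S 4]{PIF}): if enough branches separate early, then many
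of them have been colored alike before they separate. We put this in a form
which also survives the uniformization of ladder systems.

Fix a branch system $\langle b_\alpha\colon\alpha<\omega_1\rangle$. An {\em
array} is a family $s=\langle s_i\colon i\in I\rangle$ of $k$-tuples of
countable ordinals, for some $k\ge1$ and some uncountable $I\se\omega_1$,
such that $i\mapsto s_i(r)$ is one-one for each $r<k$. For $\ell\ge1$, a
finite set $E\se I$ is {\em $\ell$-wide for $s$} if there is $n\ge1$ such
that $|E|\ge2^{\ell n}$ and, for each $r<k$, the nodes $b_{s_i(r)}\rest n$
$(i\in E)$ are pairwise distinct. This notion is absolute. Consider the
statement
\begin{itemize}
\item[$(*)$] for every array and every $\ell\ge1$ there is an $\ell$-wide
set.
\end{itemize}
Call a poset {\em good} if for every array
$s=\langle s_i\colon i\in I\rangle$, every $\ell\ge1$ and all conditions
$p_i$ $(i\in I)$, there is an $\ell$-wide $E$ such that the $p_i$
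$(i\in E)$ have a common extension. Wide sets have at least two elements,
so good posets are c.c.c.

\begin{lemma}\label{iterate}
(1) A good poset forces $(*)$.

(2) The poset of finite partial functions from $\omega_1\times\omega$ to
$\omega$ forces $(*)$ for the branch system which it adds.

(3) If $(*)$ holds, then any finite support iteration of posets which are
forced to be good is good.
\end{lemma}

\proof
In both (1) and (2) the poset is c.c.c. Let $p$ force that $\dot s$ is an
array of $k$-tuples; we may assume that it is indexed by $\omega_1$. Fix
$\ell$. For each $i$, choose $p_i\le p$ deciding $\dot s_i$ to be $s_i$. For
fixed $r$ and $\alpha$, the $p_i$ with $s_i(r)=\alpha$ are pairwise
incompatible, so there are only countably many such $i$. Hence
$s=\langle s_i\colon i\in I\rangle$ is an array for some uncountable $I$.

In case (1), goodness now gives an $\ell$-wide $E$ and a common extension of
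the $p_i$ $(i\in E)$. This condition forces that $E$ is $\ell$-wide for
$\dot s$.

In case (2), extend the $p_i$ and shrink $I$ so that
$\dom(p_i)=a_i\times n$ for a fixed $n$, the sets $a_i$ form a
$\Delta$-system with root $a$, the $p_i$ agree on $a\times n$, and the terms
of $s_i$ lie in $a_i\setminus a$. Take any $E\se I$ of size
$2^{\ell(n+1)}$, and distinct numbers $e_i$ $(i\in E)$. Extend
$\bigcup_{i\in E}p_i$ by giving it the value $e_i$ at
$\langle\alpha,n\rangle$ for each $\alpha\in a_i\setminus a$. The result
forces that $E$ is $\ell$-wide for $\dot s$, as witnessed by $n+1$.

(3) We use induction on the length; for length $0$ the assertion is $(*)$.
At a successor step, let $\langle p_i,\dot q_i\rangle$ $(i\in I)$ be
conditions in $\PP*\dot{\mathbb{R}}$, where $\PP$ is good and forces
$\dot{\mathbb{R}}$ to be good. Since $\PP$ is c.c.c., some condition forces
that uncountably many $i$ have $p_i$ in the generic filter. In such an
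extension, restrict the array to these indices. Goodness gives an
$\ell$-wide set $E$ of them and a common extension $q$ of the $q_i$
$(i\in E)$. Some $p$ in the generic filter extends every $p_i$ with
$i\in E$ and forces $\dot q\le\dot q_i$ for these $i$. Then
$\langle p,\dot q\rangle$ is as required.

At a limit step, shrink $I$ so that the supports of the $p_i$ form a
$\Delta$-system. Choose a stage $\beta$ of the iteration above the root,
and apply the inductive hypothesis to the $p_i\rest\beta$. The supports are
pairwise disjoint from $\beta$ on, so a common extension of the
$p_i\rest\beta$ $(i\in E)$ yields one of the $p_i$ $(i\in E)$.
\fin

We use the usual posets for uniformizing by finite conditions (cf.\
\cite{DS}). Given an $\omega$-coloring $c$ of a ladder system $\eta$, or a
$2$-coloring $c$ of the branch system, put respectively
\[ e_\alpha^m=\{\langle\eta_\alpha(n),c_\alpha(n)\rangle\colon n\ge m\}
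\quad\mbox{or}\quad
e_\alpha^m=\{\langle b_\alpha\rest n,c_\alpha(n)\rangle\colon n\ge m\}. \]
Let $\PP_c$ consist of the finite partial functions $q$ from the index set
of the system to $\omega$ for which
$e(q)=\bigcup_{\alpha\in\dom(q)}e_\alpha^{q(\alpha)}$ is a function, ordered
by reverse inclusion. Distinct ladders, like distinct branches, have finite
intersection. So any index can be added to the domain of any condition, and
$\PP_c$ adds a uniformization of $c$.

\begin{lemma}\label{good}
If $(*)$ holds, then the posets $\PP_c$ of both kinds are good.
\end{lemma}

\proof
Let $s$, $\ell$ and conditions $q_i$ $(i\in I)$ be given. After shrinking
$I$, we may write $q_i$ as a disjoint union $q^*\cup q_i'$, where the $q_i'$
have pairwise disjoint domains. A finite union of the $q_i$ is then a
condition provided that the corresponding functions $e(q'_i)$ are pairwise
compatible.

For a ladder system we repeat the standard proof that $\PP_c$ has
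precaliber $\aleph_1$. Choose distinct indices $i(\nu)$ $(\nu<\omega_1)$
such that every element of $\dom(q'_{i(\nu)})$ is greater than $\nu$, and let
$f_\nu=e(q'_{i(\nu)})$. Then $f_\nu\rest\nu$ is finite, so by Fodor's Lemma
it is constant on a stationary set. Pass to an uncountable subset of this
set on which $\nu<\mu$ implies $\dom(f_\nu)\se\mu$. For $\nu<\mu$ in the
subset we have $f_\mu\rest\mu=f_\nu\rest\nu\se f_\nu$, so $f_\nu$ and $f_\mu$
are compatible. Now apply $(*)$ to the restriction of $s$ to the
corresponding indices.

For the branch system, let the tuple $t_i$ list $\dom(q'_i)$. Shrink $I$ so
that all the $t_i$ have the same length $d$ and, for some fixed $h$, the
nodes $b_{t_i(r)}\rest h$ $(r<d)$ are distinct. Shrink it further so that
for each $r<d$ the triple
\[ \langle q_i(t_i(r)),\ b_{t_i(r)}\rest h,\ c_{t_i(r)}\rest h\rangle \]
does not depend on $i$. If $r\neq r'$, then $b_{t_i(r)}$ and $b_{t_j(r')}$
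share only nodes of length less than $h$. On such nodes, the contribution
of $t_j(r')$ to $e(q'_j)$ equals that of $t_i(r')$ to $e(q'_i)$. As
$e(q'_i)$ is a function, there is no conflict between $t_i(r)$ and
$t_j(r')$.

The concatenations $s_i{}^\frown t_i$ form an array. By $(*)$ it has an
$(\ell+d)$-wide set $E$, witnessed by some $n$. There are at most $2^{dn}$
possibilities for $\langle c_{t_i(r)}\rest n\colon r<d\rangle$. So this
sequence is constant on some $E'\se E$ with $|E'|\ge2^{\ell n}$, and $E'$ is
$\ell$-wide for $s$. For distinct $i,j\in E'$, the branches $b_{t_i(r)}$ and
$b_{t_j(r)}$ share only nodes of length less than $n$, and they give these
nodes the same colors. Hence $\bigcup_{i\in E'}q_i$ is a condition.
\fin

\begin{theorem}\label{model}
If ZFC is consistent, then it is consistent that every ladder system on
$\lim(\omega_1)$ satisfies $\omega$-uniformization and some branch system
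satisfies $2$-uniformization.
\end{theorem}

\proof
Over a model of GCH, add a branch system as in Lemma~\ref{iterate}(2). Then
perform a finite support iteration of length $\omega_2$ of posets $\PP_c$ of
the two kinds. By induction, using Lemmas~\ref{iterate} and~\ref{good},
each initial segment of the iteration is good and forces $(*)$, and so
forces the next iterand to be good. In particular the whole iteration is
c.c.c. The iterands have cardinality $\aleph_1$. Each colored ladder system,
and each coloring of the branch system, is coded by a subset of $\omega_1$
and so appears at an intermediate stage. The usual bookkeeping therefore
ensures that all of them are uniformized.
\fin

Theorem~\ref{second} follows. Part (1) is Theorem~\ref{first} together with
Corollary~\ref{branches}(1). Part (2) is Theorem~\ref{first} together with
Corollary~\ref{branches}(2). Part (3) is Theorem~\ref{model} together with
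Corollary~\ref{branches}(2). \fin

Under Martin's Axiom and $\neg$CH, on the other hand, U holds \cite{DS} and
every Whitehead group of cardinality $\aleph_1$ is a Shelah group
\cite{Sh105}. So the second question is independent of ZFC + U.

\end{document}
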